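\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title{Orders in Number Fields with Prescribed Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\OO$ be an order in a number field. Its class group $\Pic(\OO)$,
the group of invertible fractional ideals modulo principal ones, is a
finite abelian group, whose order is the class number of $\OO$. It is
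an old problem to decide which groups, and which integers, arise in
this way.

For maximal orders it is not known whether every finite abelian group
occurs (see [CG]), or even whether every positive integer is a class
number. The known realisation theorems are of two kinds. Some enlarge
the class of rings: every abelian group is the class group of a
Dedekind domain ([Cl]), and every finite abelian group is the class
group of a ring of $S$-integers ([P]). The others prescribe only a
piece of the class group, such as a subgroup ([Co]), the $p$-part for
one prime $p$ ([Yah], and [O] for the whole $p$-class field tower), or
the P\'olya group ([E]). Chow groups of orders are studied in [KK].

Here we keep to rings that are finite over $\Z$ and control the class
group at {\em all} primes, but we do {\em not} ask that the order be
maximal. We show that every positive integer is then a class number.
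We also show that every finite abelian group is a class group up to an
elementary abelian $2$-group. The proofs are unconditional.

We work in one of the following two fields.
\begin{itemize}
\item $K_1=\Q(\zeta_{35})$, of degree $24$. It has class number one
      ([W], Theorem 11.1).
\item $K_2$, the Hilbert class field of $\Q(\sqrt{-239})$. It is cyclic
      of degree $15$ over $\Q(\sqrt{-239})$ and dihedral of degree $30$
      over $\Q$. It too has class number one ([Yam]).
\end{itemize}
The last assertion is quickly checked. The root discriminant of $K_2$
is $\sqrt{239}<15.5$, so by the unconditional bounds of [D] an
unramified extension of $K_2$ has degree less than $90$ over $\Q$. The
class number is thus at most $2$. If it were $2$, the Galois group of
the Hilbert class field of $K_2$ over $\Q(\sqrt{-239})$ would be a
central extension of a cyclic group, hence abelian of order $30$,
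which is impossible.

Our first result is the following (see Theorem \ref{cyclic1} below).

\begin{theorem}\label{cyclic}
For every $n\geq 1$ there are infinitely many orders $\OO$ in
$\Q(\zeta_{35})$ with $\Pic(\OO)\simeq\Z/n$. In particular every
positive integer is the class number of an order in a number field.
\end{theorem}

For a finite abelian group $A$ put
$$k(A)=\sum_p \left(12+\dim_{\F_p}A/pA\right),$$
where $p$ runs over the {\em odd} primes dividing the order of $A$. Our
second result is (see Theorem \ref{general1} below):

\begin{theorem}\label{general}
Let $A$ be a finite abelian group and let $k\geq k(A)$. There are
infinitely many orders $\OO$ in $K_2$ with
$\Pic(\OO)\simeq A\times(\Z/2)^k$.
\end{theorem}

We have $k(A)=0$ when $A$ is a $2$-group, and every finite abelian
group is the group of squares of another one. Hence:

\begin{cor}
Every finite abelian $2$-group is the class group of an order in $K_2$.
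Every finite abelian group is the group of squares in the class group
of an order in $K_2$.
\end{cor}

\noindent{\bf Remarks:}
\newline\noindent
$1$) We prove nothing about maximal orders. Theorem \ref{general} also
falls short of realising every finite abelian group, because of the
factor $(\Z/2)^k$. The last section shows what would be needed to
remove it.
\newline\noindent
$2$) The class number of an order is governed by the index of the units
in certain residue rings, so the problem is a relative of Artin's
conjecture on primitive roots. Under the Generalized Riemann Hypothesis
such indices can be prescribed, as in [L] and [R]. We use instead the
unconditional method of Gupta and Murty [GM], which was refined in [HB]
and applied to units in [Na] and [HM]. In those papers the aim is index
one, and the prime $q$ is chosen so that $q-1$ has as few small factors
as possible. We need $q\equiv 1$ mod $N$ for an arbitrary $N$.
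\newline\noindent
$3$) The direct way to create a factor $\Z/n$ would be to make $q$ split
in a Kummer extension whose degree grows with $n$. Our sieve cannot
impose that condition. What it can do is {\em prevent} $q$ from
splitting in a large Kummer extension (Proposition \ref{sieve}). The
class group then comes from relations among several primes. For Theorem
\ref{cyclic} we take two primes that induce the same character on the
units. The use of the pigeonhole principle to find two auxiliary primes
with identical data is familiar from Galois deformation theory, for
instance from [KLR]. For Theorem \ref{general} we first cut down the
units one prime at a time, in the manner usual for Selmer groups.

\section{Auxiliary primes}

In this section $K$ is either $K_1$ or $K_2$. We write $\OO_K$ for its
ring of integers, $E$ for its group of units, $d_K$ for its
discriminant and $G$ for $\Gal(K/\Q)$. Note that $K$ is abelian over a
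subfield of degree at most $2$.

Let $q$ be a rational prime that splits completely in $K$ and let $\q$
be a prime above it. We write $\alpha(\q)\in\F_q$ for the residue of
$\alpha\in\OO_K$. For $g\in G$ we have
$\alpha(g^{-1}\q)=(g\alpha)(\q)$.

\begin{definition}
Let $q_1,\dots,q_s$ be distinct primes that split completely in $K$,
and let $\q_i\neq\q_i'$ be two primes above $q_i$. The order obtained by
gluing $\q_i$ to $\q_i'$ for each $i$ is
$$\OO=\{\alpha\in\OO_K \,:\, \alpha(\q_i)=\alpha(\q_i')
\mbox{ for } i=1,\dots,s\}.$$
\end{definition}

It has index $q_1\cdots q_s$ in $\OO_K$.

\begin{lemma}\label{glue}
The group $\Pic(\OO)$ is isomorphic to the cokernel of
$$E\rightarrow\prod_{i=1}^s\F_{q_i}^{\times},\qquad
u\mapsto\big(u(\q_i)/u(\q_i')\big)_i .$$
\end{lemma}
{\bf Proof.} For any order $\OO$ of conductor $\f$ in any number field
there is an exact sequence ([Ne], Chapter I, Section 12)
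\begin{equation}\label{exact}
\OO_K^{\times}\rightarrow(\OO_K/\f)^{\times}/(\OO/\f)^{\times}
\rightarrow\Pic(\OO)\rightarrow\Pic(\OO_K)\rightarrow 1 .
\end{equation}
In our case $\Pic(\OO_K)$ is trivial and $\f=\prod\q_i\q_i'$. The ring
$\OO_K/\f$ is $\prod(\F_{q_i}\times\F_{q_i})$, and $\OO/\f$ is the
product of the diagonals. The lemma follows.

\vspace{3mm}

By a {\em level} we mean a positive even integer $N$, which is required
to be divisible by $35$ if $K=K_1$.

\begin{definition}\label{aux}
Let $N$ be a level and $\Gamma$ a subgroup of $E$. A prime $\q$ of $K$
above $q$ is auxiliary of level $N$ for $\Gamma$ if
\begin{itemize}
\item $q$ splits completely in $K$,
\item $q-1=Nm$ with $m$ prime to $N$,
\item the index in $\F_q^{\times}$ of the image of $\Gamma$ modulo $\q$
      divides $N$.
\end{itemize}
We call $m$ the cofactor of $\q$.
\end{definition}

The last condition says that $\Gamma$ maps onto the $\ell$-part of
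$\F_q^{\times}$ for every prime $\ell\nmid N$.

We need two results from analytic number theory. The first is the
Bombieri--Vinogradov theorem of Murty and Murty [MM].

\begin{fact}\label{BV}
Let $L/\Q$ be a finite Galois extension and $C$ a conjugacy class in
$\Gal(L/\Q)$. Suppose that $C$ meets an abelian subgroup of index $d$,
and let $\theta<1/\max(d-2,2)$. Let $\pi_C(x,t)$ be the number of
unramified primes $q\leq x$ with Frobenius class $C$ and $q\equiv 1$
mod $t$. Then
$$\sum_{\substack{t\leq x^{\theta}\\ L\cap\Q(\zeta_t)=\Q}}
\left|\pi_C(x,t)-\frac{|C|}{[L:\Q]}\,
\frac{\mathrm{li}(x)}{\varphi(t)}\right|
\ll_{L,\theta}\frac{x}{(\log x)^3}.$$
\end{fact}

The second is the linear sieve ([FI], Chapters 11 and 12). Of its upper
and lower bound functions we use only the values $F(2)=e^{\gamma}$ and
$f(4)=\frac12e^{\gamma}\log 3$.

\begin{fact}\label{linear}
Fix an even integer $M$. Let $\mathcal{A}$ be a finite set of integers
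and let $X>0$. For squarefree $t$ prime to $M$ put
$$r_t=\#\{b\in\mathcal{A} : t\mid b\}-X/\varphi(t).$$
Let $S(\mathcal{A},z)$ be the number of elements of $\mathcal{A}$ that
are divisible by no prime $\ell<z$ with $\ell\nmid M$, and let $V(z)$ be
the product of $1-1/(\ell-1)$ over these $\ell$. Then as
$z\rightarrow\infty$,
\begin{align*}
S(\mathcal{A},z)&\leq XV(z)\big(e^{\gamma}+o(1)\big)
 +\sum_{t<z^2}|r_t|,\\
S(\mathcal{A},z)&\geq XV(z)\big(\tfrac12e^{\gamma}\log 3-o(1)\big)
 -\sum_{t<z^4}|r_t|.
\end{align*}
\end{fact}

By Mertens' theorem $V(z)\sim\kappa e^{-\gamma}/\log z$, with a constant
$\kappa>0$ that depends only on $M$.

\begin{prop}\label{sieve}
Let $N$ be a level, put $M=N^2|d_K|$, and let $\Gamma\subset E$ be a
subgroup of rank at least $10$. Let $L_1,\dots,L_h$ ($h\geq 0$) be
finite Galois extensions of $\Q$ that contain $K$ and are unramified at
the primes not dividing $M$. Suppose that $L_j$ is abelian over a
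subfield $F_j$ of degree $d_j\geq 5$, and put
$\delta_j=[L_j(\zeta_M):K(\zeta_M)]$. Assume that
$$\sum_{j=1}^h\frac{d_j}{\delta_j}\leq\frac52 .$$
Then for every $B$ there is a prime $q>B$ such that
\newline\noindent
1) every prime of $K$ above $q$ is auxiliary of level $N$ for $\Gamma$,
\newline\noindent
2) the cofactor $(q-1)/N$ has no prime factor $\leq B$,
\newline\noindent
3) $q$ splits completely in none of the $L_j$.
\end{prop}
{\bf Proof.} We first choose a residue class $a$ mod $M$. If every prime
factor of $d_K$ divides $N$, let $a=1+N$. Otherwise $K=K_2$,
$239\nmid N$ and $|d_K|$ is a power of $239$. In that case let
$a\equiv 1+N$ mod $N^2$ and $a\equiv 4$ mod $|d_K|$. In both cases $a$
is prime to $M$ and has the following properties.
\begin{itemize}
\item If $q\equiv a$ mod $M$, then $(q-1)/N$ is an integer prime to $M$.
\item The automorphism $\zeta_M\mapsto\zeta_M^a$ is trivial on
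      $K\cap\Q(\zeta_M)$. For $K_1$ this holds because $a\equiv 1$ mod
      $35$. For $K_2$ the intersection is $\Q(\sqrt{-239})$, and $a$ is
      a square mod $239$.
\end{itemize}
Let $\mathcal{P}$ be the set of primes $q\equiv a$ mod $M$ that split
completely in $K$. It consists of the primes prime to $M$ whose
Frobenius in $K(\zeta_M)$ is the central element that fixes $K$ and
sends $\zeta_M$ to $\zeta_M^a$. For large $x$ put
$$X=\frac{\mathrm{li}(x)}{[K(\zeta_M):\Q]},\qquad z=x^{1/10}.$$
Call $q\in\mathcal{P}$ {\em sifted} if $q\leq x$ and $(q-1)/N$ has no
prime factor less than $z$. By the first property above, only the primes
not dividing $M$ need to be sifted out. For $t$ prime to $M$ the field
$\Q(\zeta_t)$ meets $K(\zeta_M)$ and each $L_j(\zeta_M)$ in $\Q$, as one
sees from ramification. So Fact \ref{BV} covers all the moduli that
occur in Fact \ref{linear}.

The field $K(\zeta_M)$ is abelian over a subfield of $K$ of degree at
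most $2$, so we may take $\theta=2/5$ for it. As $z^4=x^{2/5}$, the
lower bound of Fact \ref{linear}, applied to the numbers $q-1$, shows
that there are at least
\begin{equation}\label{lower}
\big(5\log 3-o(1)\big)\frac{\kappa X}{\log x}
\end{equation}
sifted primes.

Next consider the primes of $\mathcal{P}$ that split completely in
$L_j$. If there are any, they are the primes whose Frobenius in
$L_j(\zeta_M)$ is the central element that fixes $L_j$ and sends
$\zeta_M$ to $\zeta_M^a$. This element lies in the abelian subgroup
$\Gal(L_j(\zeta_M)/F_j)$, which has index $d_j$. We may therefore take
$\theta=1/d_j$, with $X/\delta_j$ in place of $X$. Apply the upper bound
of Fact \ref{linear} with $z_j=x^{1/(2d_j)}$. As $z_j\leq z$, the number
of sifted primes that split completely in $L_j$ is at most
\begin{equation}\label{upper}
\left(\frac{2d_j}{\delta_j}+o(1)\right)\frac{\kappa X}{\log x}.
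\end{equation}
We have $\sum 2d_j/\delta_j\leq 5<5\log 3$. By (\ref{lower}) and
(\ref{upper}), the number of sifted primes that satisfy $3$) is
$\gg x/(\log x)^2$.

Condition $1$) is obtained by the counting argument of [GM]. Suppose
that $q$ is sifted and that some $\q$ above it is not auxiliary. The
index of $\Gamma$ modulo $\q$ is then divisible by a prime factor of
$(q-1)/N$. So the image of $\Gamma$ has at most $x/z=x^{9/10}$ elements.
Fix multiplicatively independent $u_1,\dots,u_{10}\in\Gamma$, and let
$T=\lfloor x^{9/100}\rfloor$. Since $(T+1)^{10}>x^{9/10}$, two of the
products $\prod u_i^{b_i}$ with $0\leq b_i\leq T$ agree modulo $\q$.
Hence $\q$ divides one of the nonzero algebraic integers
$$u_1^{b_1}\cdots u_{10}^{b_{10}}-1,\qquad
|b_i|\leq T,\quad (b_1,\dots,b_{10})\neq 0 .$$
There are $O(T^{10})$ of these. Each has norm at most $e^{O(T)}$ in
absolute value, and so has $O(T)$ prime factors. Thus $1$) fails for
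only $O(T^{11})=O(x^{99/100})$ sifted primes.

For $x$ large there remain $\gg x/(\log x)^2$ sifted primes satisfying
$1$) and $3$). They satisfy $2$) as soon as $z>B$, and all but boundedly
many exceed $B$.

\vspace{3mm}

\noindent{\bf Remarks:}
\newline\noindent
$1$) Suppose we apply the proposition several times, each time with $B$
larger than all the primes chosen before. Then the primes $q$ are
distinct and their cofactors are pairwise coprime. The cofactors can
also be made prime to any given integer.
\newline\noindent
$2$) Our fields $L_j$ will have the form $L=K(\zeta_p,U^{1/p})$, where
$p$ is a prime dividing $N$ and $U$ is a $G$-stable subgroup of $E/E^p$.
Such a field is Galois over $\Q$, unramified at the primes not dividing
$M$, and abelian over $K(\zeta_p)$. By Kummer theory the number $\delta$
is the order of the image of $U$ in
$K(\zeta_M)^{\times}/K(\zeta_M)^{\times p}$. If $\q$ is auxiliary of
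level $N$ and $q$ does not split completely in $L$, then some element of
$U$ is not a $p$th power modulo $\q$.

\section{Cyclic class groups}

In this section $K=K_1=\Q(\zeta_{35})$. Let $c$ be complex conjugation,
$K^+$ its fixed field and $E^+$ the group of units of $K^+$. Let
$\sigma$ be the automorphism $\zeta_{35}\mapsto\zeta_{35}^2$. It has
order $12$, and $\sigma^6\neq c$ since $2^6\equiv 29$ mod $35$. So
$\sigma$ restricts to a generator of $\Gal(K^+/\Q)$. Here is Theorem
\ref{cyclic} in a more precise form.

\begin{theorem}\label{cyclic1}
Let $n\geq 1$. There are infinitely many pairs of distinct primes
$q_1,q_2\equiv 1$ mod $70n$, with primes $\q_1,\q_2$ of $K$ above them,
such that the order obtained by gluing $\q_1$ to $\sigma^{-1}\q_1$ and
$c\q_2$ to $\sigma^{-1}\q_2$ has class group $\Z/n$.
\end{theorem}

Put $N=70n$ and
$$\Gamma=\{u/\sigma u \,:\, u\in E^+\}.$$
This is a $G$-stable subgroup of $E^+$. By Dirichlet's unit theorem,
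$\sigma$ acts on $E^+/\{\pm1\}\simeq\Z^{11}$ with characteristic
polynomial $(Y^{12}-1)/(Y-1)$. So $1-\sigma$ has determinant $12$ there.
It follows that $\Gamma$ has rank $11$ and that $[E^+:\Gamma]$ divides
$24$.

\begin{prop}\label{onto}
For every $B$ there is a prime $q>B$, and an auxiliary prime $\q$ of
level $N$ above it, such that $\Gamma$ maps onto $\F_q^{\times}$ modulo
$\q$ and the cofactor has no prime factor $\leq B$.
\end{prop}
{\bf Proof.} For each prime $p\mid N$ let
$L_p=K(\zeta_p,\Gamma^{1/p})$ and $F_p=K(\zeta_p)$. Then
$24\leq d_p\leq 24(p-1)$. The number $\delta_p$ is the order of the
image of $\Gamma$ in $\Q(\zeta_M)^{\times}$ modulo $p$th powers.

Let $p$ be odd, and suppose that $u\in E^+$ is a $p$th power in
$\Q(\zeta_M)$. The real $p$th root of $u$ then lies in an abelian field,
so it generates a normal extension of $K^+$. As the other roots of
$Y^p-u$ are not real, this polynomial is reducible over $K^+$. Hence $u$
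is a $p$th power in $K^+$. So $E^+/(E^+)^p$, which has order $p^{11}$,
injects into $\Q(\zeta_M)^{\times}$ modulo $p$th powers. Since
$[E^+:\Gamma]$ divides $24$, we get $\delta_p\geq p^{10}$.

Let $p=2$ and put $W=E^+/(E^+)^2$, of dimension $12$ over $\F_2$. The
cokernel of $1-\sigma$ on $W$ is a quotient of $E^+/\Gamma$, so it has
dimension at most $3$. Thus the kernel of $1-\sigma$ has dimension at
most $3$, and its image, which is the image of $\Gamma$, has dimension
at least $9$. If $u\in E^+$ is a square in $\Q(\zeta_M)$, then
$K^+(\sqrt u)$ is normal over $\Q$, and the class of $u$ in $W$ is fixed
by $\sigma$. Therefore $\delta_2\geq 2^{9-3}=64$.

Altogether
$$\sum_{p\mid N}\frac{d_p}{\delta_p}\leq\frac{24}{64}
+\sum_{p\geq 3}\frac{24}{p^9}<1 .$$
Let $q$ be given by Proposition \ref{sieve}, and let $\q$ be any prime
above it. The index of $\Gamma$ modulo $\q$ divides $N$. By Remark $2$
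above, no prime $p\mid N$ divides this index. So the index is $1$.

\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{cyclic1}.} Proposition \ref{onto}
gives an infinite sequence of primes $\q$, above distinct rational
primes and with pairwise coprime cofactors, modulo each of which
$\Gamma$ generates $\F_q^{\times}$. For each of them choose a surjection
$\F_q^{\times}\rightarrow\Z/N$. As the cofactor is prime to $N$, this
surjection is an isomorphism on the subgroup of order $N$. Composing it
with reduction modulo $\q$ gives a homomorphism $E\rightarrow\Z/N$.

There are only finitely many such homomorphisms. So infinitely many of
our primes give the same one, say $\chi$. Let $\q_1$ and $\q_2$ be any
two of these primes, and let $\OO$ be the order in the statement. By
Lemma \ref{glue}, $\Pic(\OO)$ is the cokernel of
$$E\rightarrow\F_{q_1}^{\times}\times\F_{q_2}^{\times},\qquad
u\mapsto\big((u/\sigma u)(\q_1),\ (cu/\sigma u)(\q_2)\big).$$
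The subgroup $E^+$ maps onto each factor separately, and a prime
$\ell\nmid N$ divides the order of at most one factor. So the cokernel
has no $\ell$-part for such $\ell$. It is therefore the cokernel of
$$E\rightarrow(\Z/N)^2,\qquad
u\mapsto\big(\chi(u/\sigma u),\ \chi(cu/\sigma u)\big).$$
After the change of coordinates $(y_1,y_2)\mapsto(y_1,y_1-y_2)$ this map
becomes
$$u\mapsto\big(\chi(u/\sigma u),\ \chi(u/cu)\big).$$
The image of $E^+$ is now $\Z/N\times 0$. Hence $\Pic(\OO)$ is the
quotient of $\Z/N$ by the subgroup of all $\chi(u/cu)$, $u\in E$.

Each $u/cu$ has absolute value $1$ in every complex embedding, so it is
one of the $70$ roots of unity in $K$. All of them occur, because
$u=1-\zeta_{35}$ is a unit and has $u/cu=-\zeta_{35}$. These roots of
unity reduce injectively modulo $\q_1$, into the subgroup of order $N$.
So $\chi$ is injective on them, and $\Pic(\OO)$ is cyclic of order
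$N/70=n$.

\vspace{3mm}

\noindent{\bf Remark:}
\newline\noindent
Gluing both primes in the same way would give the class group $\Z/N$,
which always has even order. The twist by $c$ at the second prime is
what produces odd class numbers.

\section{Absorbing sets}

In this section $K=K_2$. The group $G$ is dihedral of order $30$. Let
$H$ be its cyclic subgroup of order $15$. The largest subfield of $K$
that is abelian over $\Q$ is $\Q(\sqrt{-239})$, so the only roots of
unity in $K$ are $\pm1$. As $H$ permutes the $15$ complex places of $K$
simply transitively, $(E\otimes\Q)\oplus\Q\simeq\Q[H]$ as $H$-modules.

For each prime $p$ fix an element $\sigma_p\in H$, of order $5$ if
$p\neq 5$ and of order $3$ if $p=5$. Put
$$\Gamma_p=\{u/\sigma_pu \,:\, u\in E\}.$$
Its rank $r_p$ is $12$ if $p\neq 5$ and $10$ if $p=5$. We write
$E_p=E\otimes\Z_p$ additively. The order of $\sigma_p$ is prime to $p$
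and the subgroup it generates is normal in $G$. So there is a
$G$-stable decomposition
$$E_p=E_p^{\sigma_p}\oplus E_p',$$
where $E_p'$ is free of rank $r_p$ over $\Z_p$ and $1-\sigma_p$ is
invertible on $E_p'$.

Let $v\geq 1$. We say that $\q$ has {\em type $(p,v)$} if it is
auxiliary for $\Gamma_p$, of level $2p^v$ when $p$ is odd and of level
$2^v$ when $p=2$. Such primes exist by Proposition \ref{sieve} with
$h=0$. For $\q$ of type $(p,v)$ we identify the $p$-part of
$\F_q^{\times}$ with $\Z/p^v$. The map $u\mapsto(u/\sigma_pu)(\q)$ then
induces a homomorphism
$$\lambda_{\q}:E_p\rightarrow\Z/p^v,$$
which vanishes on $E_p^{\sigma_p}$.

\begin{definition}
An absorbing set of type $(p,v)$ is a set of $r_p$ primes $\q$ of type
$(p,v)$, above distinct rational primes and with pairwise coprime
cofactors, such that the maps $\lambda_{\q}$ together give an
isomorphism
$$E_p'/p^vE_p'\rightarrow(\Z/p^v)^{r_p}.$$
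\end{definition}

To construct these we check the numerical condition of Proposition
\ref{sieve}. We regard $E_p'/pE_p'$ as a submodule of $E/E^p$, and hence
of $K^{\times}/K^{\times p}$.

\begin{lemma}\label{ratio}
Let $N$ be a level divisible by $p$, let $U$ be a simple
$\F_p[G]$-submodule of $E_p'/pE_p'$, and let $L=K(\zeta_p,U^{1/p})$. Put
$\delta=[L(\zeta_M):K(\zeta_M)]$. Then $L$ is abelian over a subfield of
degree $d\geq 5$ with $d/\delta\leq 5/2$.
\end{lemma}
{\bf Proof.} Write $\sigma=\sigma_p$. We first show that $\delta=|U|$.
As $\sigma$ is trivial on $K\cap\Q(\zeta_M)$, it extends to an
automorphism of $K(\zeta_M)$ that fixes $\zeta_M$. This extension
commutes with $\Gal(K(\zeta_M)/K)$. Suppose that $u\in K^{\times}$ equals
$\beta^p$ with $\beta\in K(\zeta_M)$. For
$\tau\in\Gal(K(\zeta_M)/K)$ the quotient $\tau\beta/\beta$ is a $p$th
root of unity, and so is fixed by $\sigma$. It follows that
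$\sigma\beta/\beta$ is fixed by every $\tau$, and lies in $K$. Thus the
class of $u$ in $K^{\times}/K^{\times p}$ is fixed by $\sigma$. But
$\sigma$ fixes no nonzero element of $U$. So $U$ injects into
$K(\zeta_M)^{\times}/K(\zeta_M)^{\times p}$, and $\delta=|U|$.

The eigenvalues of $\sigma$ on $U\otimes\overline{\F}_p$ are nontrivial
roots of unity of odd order. The set of eigenvalues is stable under the
$p$th power map. It is also stable under inversion, because $G$ is
dihedral. So $\dim U\geq 2$ for all $p$, and $\dim U\geq 4$ if
$p\equiv\pm2$ mod $5$. There are three cases.
\begin{itemize}
\item If $p$ is $2$, $3$ or $7$, take the subfield $K(\zeta_p)$. Then
      $$d/\delta\leq 30(p-1)/p^4\leq 30/16.$$
\item If $p\geq 11$, take $K(\zeta_p)$ again. Then
      $$d/\delta\leq 30(p-1)/p^2\leq 300/121.$$
\item If $p=5$, let $H_5$ be the subgroup of $H$ of order $5$. It is a
      normal $5$-subgroup of $G$, so it acts trivially on the simple
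      module $U$. Take $F=K^{H_5}(\zeta_5)$, of degree $24$. The cyclic
      group $\Gal(K(\zeta_5)/F)$ acts trivially on
      $\Gal(L/K(\zeta_5))\simeq\mathrm{Hom}(U,\mu_5)$. So $\Gal(L/F)$
      is a central extension of a cyclic group, and is abelian. Here
      $d/\delta\leq 24/25$.
\end{itemize}
In each case $d/\delta<5/2$.

\begin{prop}\label{absorb}
For all $p$, $v$ and $B$ there is an absorbing set of type $(p,v)$ in
which the rational primes, and all prime factors of the cofactors,
exceed $B$.
\end{prop}
{\bf Proof.} Suppose that we have chosen $\q_1,\dots,\q_j$, with
$0\leq j<r_p$, so that the reductions mod $p$ of
$\lambda_{\q_1},\dots,\lambda_{\q_j}$ are linearly independent on
$E_p'/pE_p'$. Let $w\in E_p'/pE_p'$ be a nonzero element of their common
kernel. Then $w'=(1-\sigma_p)w$ is also nonzero. Let $U$ be a simple
submodule of $\F_p[G]w'$.

By Lemma \ref{ratio} we may apply Proposition \ref{sieve} to $\Gamma_p$
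and the single field $K(\zeta_p,U^{1/p})$, with a bound larger than $B$
and all the primes already chosen. We obtain a prime $\q$ such that it
and all its conjugates have type $(p,v)$, and such that some element of
$U$ is not a $p$th power modulo $\q$. Since $U\subset\F_p[G]w'$, there
is a $g\in G$ such that $gw'$ is not a $p$th power modulo $\q$.

Put $\q_{j+1}=g^{-1}\q$. Then $w'$ is not a $p$th power modulo
$\q_{j+1}$, which means that $\lambda_{\q_{j+1}}(w)\neq 0$ mod $p$. So
the $j+1$ maps are again independent mod $p$.

After $r_p$ steps the map $E_p'/p^vE_p'\rightarrow(\Z/p^v)^{r_p}$ is
surjective mod $p$, hence surjective. Both groups have the same order,
so it is an isomorphism.

\vspace{3mm}

Once an absorbing set is in place, each further prime contributes a
cyclic factor, whatever its character $\lambda_{\q}$ may be. This gives
Theorem \ref{general}, which we restate.

\begin{theorem}\label{general1}
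Let $A$ be a finite abelian group and let $k\geq k(A)$. There are
infinitely many orders of squarefree index in $\OO_K$ with class group
$A\times(\Z/2)^k$.
\end{theorem}
{\bf Proof.} Let $\Sigma$ consist of $2$ and the primes dividing the
order of $A$. For $p\in\Sigma$ let $A_p$ be the $p$-part of $A$, written
as a sum of nontrivial cyclic groups, and choose $v(p)\geq 1$ so that
$p^{v(p)}$ kills $A_p$. Let $Q_p$ be a set consisting of
\begin{itemize}
\item an absorbing set of type $(p,v(p))$, and
\item one prime of type $(p,v)$ for each summand $\Z/p^v$ of $A_p$.
\end{itemize}
By Propositions \ref{sieve} and \ref{absorb} we can arrange that all
these primes lie above distinct rational primes, as large as we wish,
and that the cofactors are pairwise coprime and have no prime factor in
$\Sigma$.

Let $\OO$ be obtained by gluing $\q$ to $\sigma_p^{-1}\q$ for every
$p\in\Sigma$ and every $\q\in Q_p$. By Lemma \ref{glue}, $\Pic(\OO)$ is
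the cokernel of
$$E\rightarrow\prod_{p\in\Sigma}\ \prod_{\q\in Q_p}\F_q^{\times},\qquad
u\mapsto\big((u/\sigma_pu)(\q)\big)_{p,\q}.$$
We compute it one prime at a time.

A prime $\ell\notin\Sigma$ divides the order of at most one factor, and
$E$ maps onto the $\ell$-part of that factor by Definition \ref{aux}. So
$\Pic(\OO)$ has no $\ell$-part.

An odd prime $p\in\Sigma$ divides the order of only the factors indexed
by $Q_p$. The $p$-part of $\Pic(\OO)$ is thus the cokernel of a map
$$E_p\rightarrow(\Z/p^{v(p)})^{r_p}\oplus A_p .$$
This map factors through $E_p'/p^{v(p)}E_p'$, and its first component is
an isomorphism on that group. So its image is the graph of a
homomorphism $(\Z/p^{v(p)})^{r_p}\rightarrow A_p$, and its cokernel is
isomorphic to $A_p$.

It remains to treat the prime $2$. Let $s$ be the total number of primes
in the sets $Q_p$ with $p$ odd. Then $s\leq k(A)$, and each of these
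primes has $q\equiv 3$ mod $4$. The $2$-part of $\Pic(\OO)$ is the
cokernel of a map
$$E_2^{\sigma_2}\oplus E_2'\rightarrow
(\Z/2^{v(2)})^{12}\oplus A_2\oplus(\Z/2)^s .$$
As before, the image of $E_2'$ is a graph over the first summand. So
$A_2\oplus(\Z/2)^s$ maps isomorphically onto the quotient by this image.
The image of $E_2^{\sigma_2}$ lies in $(\Z/2)^s$. The cokernel is
therefore $A_2\oplus(\Z/2)^{k'}$, where $k'\leq s$ depends only on the
sets $Q_p$ with $p$ odd.

We have shown that $\Pic(\OO)\simeq A\times(\Z/2)^{k'}$ with
$k'\leq k(A)\leq k$. Now add to $Q_2$ another $k-k'$ primes of type
$(2,1)$, keeping the conditions on the rational primes and the
cofactors. The same computation gives the class group
$A\times(\Z/2)^k$. As the primes can be taken arbitrarily large, there
are infinitely many such orders.

\vspace{3mm}

\noindent{\bf Remark:}
\newline\noindent
The dihedral field is needed for Lemma \ref{ratio}. For an abelian field
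there are infinitely many $p$ for which $U$ has dimension one, and
$d/\delta$ is then about $[K:\Q]$. The order $15$ ensures that for every
$p$ the group $H$ has a nontrivial element whose order is odd and prime
to $p$.

\section{The remaining factor}

Each gluing contributes a group $\F_q^{\times}$ of even order, and the
units of a fixed field can cancel the $2$-parts of only boundedly many
of these. This is the source of the factor $(\Z/2)^k$. The next
proposition shows that no other choice of orders avoids it easily.

\begin{prop}\label{barrier}
Suppose that $(\Z/3)^s$ is the class group of an order in a number field
for every $s$. Then at least one of the following holds.
\newline\noindent
a) Infinitely many number fields have class group killed by $3$.
\newline\noindent
b) There is a number field $K$ with infinitely many primes $\q$ of the
following kind: $\OO_K/\q$ has odd degree $f\geq 3$ over a subfield
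$\F$, and the units of $K$ generate a subgroup of index $1$ or $3$ in
$(\OO_K/\q)^{\times}/\F^{\times}$.
\end{prop}
{\bf Proof.} By (\ref{exact}), the fraction field of such an order has
class group killed by $3$. If a) fails, a single field $K$ therefore
contains such orders $\OO$ for arbitrarily large $s$. Decompose
$$T=(\OO_K/\f)^{\times}/(\OO/\f)^{\times}=\prod_qT_q$$
according to the residue characteristic $q$. By (\ref{exact}), the
quotient of $T$ by the units is killed by $3$, and its rank tends to
infinity with $s$.

Each $T_q$ is a quotient of $(\OO_K\otimes\Z_q)^{\times}$, so it has
$3$-rank at most $2[K:\Q]$. The number of $T_q$ of order divisible by
$3$ is thus unbounded. The units map onto $T/T^2$, so at most $[K:\Q]$
of the $T_q$ have even order. As $s$ varies we therefore find infinitely
many $q>3$ for which $T_q$ has odd order divisible by $3$.

For such a $q$ the group $T_q$ maps, with kernel a $q$-group, onto the
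product of the groups
$$\Big(\prod_{\q\supset\m}(\OO_K/\q)^{\times}\Big)\Big/(\OO/\m)^{\times},$$
where $\m$ runs over the maximal ideals of $\OO$ that contain $\f$ and
$q$. One of these groups is nontrivial, and it has odd order. As $q$ is
odd, there is then just one $\q$ above $\m$, and $\OO_K/\q$ has odd
degree $f\geq 3$ over $\F=\OO/\m$. The quotient of
$(\OO_K/\q)^{\times}/\F^{\times}$ by the units is cyclic and killed by
$3$. This gives b).

\vspace{3mm}

\noindent{\bf Remark:}
\newline\noindent
We know of no proof of either a) or b). The group in b) has order
greater than $q^2$, while the counting argument in Proposition
\ref{sieve} can exclude only subgroups of order less than $q$.

\section{References}

\noindent [CG] Chang, G. W., Geroldinger, A., {\it On Dedekind domains
whose class groups are direct sums of cyclic groups}, arXiv:2305.18796.

\vspace{3mm}

\noindent [Cl] Claborn, L., {\it Every abelian group is a class group},
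Pacific J. Math. 18 (1966), 219--222.

\vspace{3mm}

\noindent [Co] Cornell, G., {\it Abhyankar's lemma and the class group},
in Number Theory, Carbondale 1979, Lecture Notes in Math. 751, Springer,
1979, 82--88.

\vspace{3mm}

\noindent [D] Diaz y Diaz, F., {\it Tables minorant la racine
$n$-i\`eme du discriminant d'un corps de degr\'e $n$}, Publ. Math.
d'Orsay, 1980.

\vspace{3mm}

\noindent [E] Emmelin, \'E., {\it A note on P\'olya groups},
arXiv:2302.07977.

\vspace{3mm}

\noindent [FI] Friedlander, J., Iwaniec, H., {\it Opera de Cribro},
AMS Colloquium Publications 57, 2010.

\vspace{3mm}

\noindent [GM] Gupta, R., Murty, M. R., {\it A remark on Artin's
conjecture}, Invent. Math. 78 (1984), 127--130.

\vspace{3mm}

\noindent [HB] Heath-Brown, D. R., {\it Artin's conjecture for primitive
roots}, Quart. J. Math. Oxford 37 (1986), 27--38.

\vspace{3mm}

\noindent [HM] Harper, M., Murty, M. R., {\it Euclidean rings of
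algebraic integers}, Canad. J. Math. 56 (2004), 71--76.

\vspace{3mm}

\noindent [KK] Kirschmer, M., Kl\"uners, J., {\it Chow groups of
one-dimensional noetherian domains}, arXiv:2208.14688.

\vspace{3mm}

\noindent [KLR] Khare, C., Larsen, M., Ramakrishna, R., {\it
Constructing semisimple $p$-adic Galois representations with prescribed
properties}, Amer. J. Math. 127 (2005), 709--734.

\vspace{3mm}

\noindent [L] Lenstra, H. W., Jr., {\it On Artin's conjecture and
Euclid's algorithm in global fields}, Invent. Math. 42 (1977), 201--224.

\vspace{3mm}

\noindent [MM] Murty, M. R., Murty, V. K., {\it A variant of the
Bombieri--Vinogradov theorem}, in Number Theory (Montreal, 1985), CMS
Conf. Proc. 7, AMS, 1987, 243--272.

\vspace{3mm}

\noindent [Na] Narkiewicz, W., {\it Units in residue classes}, Arch.
Math. 51 (1988), 238--241.

\vspace{3mm}

\noindent [Ne] Neukirch, J., {\it Algebraic Number Theory}, Springer,
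1999.

\vspace{3mm}

\noindent [O] Ozaki, M., {\it Construction of maximal unramified
$p$-extensions with prescribed Galois groups}, Invent. Math. 183 (2011),
649--680.

\vspace{3mm}

\noindent [P] Perret, M., {\it On the ideal class group problem for
global fields}, J. Number Theory 77 (1999), 27--35.

\vspace{3mm}

\noindent [R] Roskam, H., {\it A quadratic analogue of Artin's
conjecture on primitive roots}, J. Number Theory 81 (2000), 93--109.

\vspace{3mm}

\noindent [W] Washington, L., {\it Introduction to Cyclotomic Fields},
second edition, Springer, 1997.

\vspace{3mm}

\noindent [Yah] Yahagi, O., {\it Construction of number fields with
prescribed $l$-class groups}, Tokyo J. Math. 1 (1978), 275--283.

\vspace{3mm}

\noindent [Yam] Yamamura, K., {\it Maximal unramified extensions of
imaginary quadratic number fields of small conductors}, J. Th\'eor.
Nombres Bordeaux 9 (1997), 399--448.

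\end{document}
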